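# An infinite-disorder critical phase in the two-dimensional Potts model with long-range bond disorder

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider the two-dimensional $q$-Potts model whose bimodal couplings are read from a quenched critical Ising configuration, so that the disorder correlations decay with exponent $a=1/4$. Chippari, Picco and Santachiara conjectured from simulations that an infinite disorder fixed point governs this model. We prove this for every $q>0$ and every sufficiently large finite disorder strength. At large scales the Fortuin–Kasteleyn clusters follow the Ising spin clusters and have dimension $187/96$. All positive moments of the spin correlation decay with the same exponent $5/48$, while its typical value decays as a stretched exponential. These properties hold on a whole interval of temperatures, so the self-dual point lies inside a critical phase. Finally, for every $a>0$ we construct a bimodal disorder with the same critical behaviour. The conjectured phase diagram therefore cannot hold for all distributions with given first and second cumulants.

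## 1 Introduction

Quenched bond disorder can change the critical behaviour of the $q$-Potts model. For weak uncorrelated disorder, the Harris criterion [1] predicts when this happens. For Gaussian disorder with covariance decaying as $|x|^{-a}$, Weinrib and Halperin [2] predicted a long-range (LR) fixed point with thermal exponent $\nu=2/a$.

Chippari, Picco and Santachiara [3] studied two couplings $J_1>J_2$ of ratio $r=J_1/J_2$, selected by products of critical Ising spins. They conjectured a phase diagram in the $(q,a)$ plane for $q\in[1,4]$. Below a value $a^*(q)$, the LR point gives way to the long-range percolation (LRp) point at $r=\infty$. They took the self-dual line to be the boundary between the paramagnetic and ferromagnetic phases. They also argued that the form of the diagram depends only on the first two cumulants of the disorder.

The LR point was later studied by expansions around $a=2$ and $q=2$ [4, 5], which do not reach the LRp point. The evidence that the LRp point attracts finite disorder has remained numerical, and the nature of the surrounding temperature range is disputed. Chatelain [6] reported a Griffiths phase for a related disorder. Rocha, Cugliandolo and Picco [7] recently found an attractive LRp point and two persistent susceptibility peaks at $a=1/2$, but argued against an extended critical phase.

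Our aim is to obtain rigorous results at finite disorder. For the $a=1/4$ model of [3], every $q>0$ and every $r$ above a finite $r_0(q)$, Theorem 1 gives the following.

- The LRp point is attractive, and $\beta/\nu=5/96$.
- The $n$-th moment of the spin correlation decays with exponent $\eta_n=5/48$ for every real $n>0$.
- The typical correlation decays as a stretched exponential. This separation of average and typical behaviour is the signature of infinite randomness, familiar from random quantum chains [8].
- All of this holds on an interval of temperatures around the self-dual point.

Theorem 2 gives the same exponents, for a suitable disorder, at every point of the $(q,a)$ plane. We do not treat weak disorder, products of several Ising copies, or Gaussian disorder.

The mechanism is that the four-arm exponent of Ising spin clusters, $21/8$, exceeds $2$. It has long been expected that these clusters have dimension $187/96$ [9] and that diluting their bonds is irrelevant [10]. We control arbitrary changes on a sparse set of sites by an induction on scales. This follows ideas of Kesten [11], Garban, Pete and Schramm [12], and van den Berg and Nolin [13] for near-critical Bernoulli percolation. There the perturbation must vanish as the scale grows. Here it has a fixed density, and we also allow polynomially many changes at arbitrary positions. This last step yields the quenched estimates.

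## 2 The model and its infinite disorder limit

For real $q>0$, the Fortuin–Kasteleyn (FK) representation gives a set $\omega$ of open edges of the square lattice the weight

$$q^{\#\,\mathrm{clusters}(\omega)}\prod_{e\in\omega}v_e,\qquad v_e=e^{J_e}-1. \tag{2.1}$$

We write $\phi_\sigma$ for any infinite-volume limit of these measures, with any boundary conditions, chosen measurably in the disorder $\sigma$. The symbols $\mathbb P$ and $\mathbb E$ refer to the disorder and to auxiliary random variables. The norm $|x|$ is the sup norm, and

$$B_x(R)=\{y:|y-x|\le R\},\qquad A_x(m,R)=\{y:m\le|y-x|\le R\}.$$

We omit the index when $x=0$. Non-integer radii are rounded, which only affects constants.

We study two observables. The first is $G(x)=\phi_\sigma(0\leftrightarrow x)$, which for integer $q\ge2$ is the normalised Potts spin correlation. The second is $M(L)$, the thermal and disorder average of the largest number of sites of $B(L)$ in one FK cluster. As in [3], the exponents are defined by $\mathbb E[G(x)^n]\approx|x|^{-\eta_n}$ and $M(L)\approx L^{2-\beta/\nu}$.

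### 2.1 The disorder

We use the set-up of [3]. Each site $i$ carries a variable $\sigma_i=\pm1$ and *owns* the edges to its right and below it. Both edges have coupling $J_1$ if $\sigma_i=1$ and $J_2$ otherwise, with $0<J_2<J_1<\infty$. The self-dual line is

$$v_1v_2=q,\qquad v_1=e^{J_1}-1,\quad v_2=e^{J_2}-1. \tag{2.2}$$

Except in Section 3.5, $\sigma$ is the infinite-volume critical Ising model on $\mathbb Z^2$, so that $a=1/4$.

### 2.2 The LRp point ($r=\infty$)

At $r=\infty$ the open edges are those owned by $\Sigma=\{i:\sigma_i=1\}$. The edges of $i$ join the sites $i$, $i+e_1$ and $i-e_2$. The triples of two distinct sites meet exactly when the sites differ by $\pm e_1$, $\pm e_2$ or $\pm(e_1+e_2)$. This is the adjacency of a triangular lattice $\mathbb T$. Paths and clusters of a set of sites are taken on $\mathbb T$ unless stated otherwise.

A set $S$ *crosses* an annulus $A$ if some cluster of $S\cap A$ meets both boundary layers. It *crosses twice* if two distinct clusters of $S\cap A$ do so. This is the alternating four-arm event. Both properties pass to concentric sub-annuli. Let $\pi_1(m,R)$ and $\pi_4(m,R)$ be the probabilities that $\Sigma$ crosses $A(m,R)$ and crosses it twice.

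We need three facts about the Ising model. Appendix A.1 derives them from published results.

**(I1) Mixing.** There is $C_0\ge1$ such that, if an event $E$ depends on $B(\ell)$ and an event $E'$ on $\{|y|\ge2\ell\}$,

$$C_0^{-1}\,\mathbb P[E]\,\mathbb P[E']\le\mathbb P[E\cap E']\le C_0\,\mathbb P[E]\,\mathbb P[E'].$$

**(I2) Arm exponents.** Set $x_1=5/96$ and $x_4=21/8$. As $K\to\infty$,

$$\limsup_{\ell\to\infty}\pi_4(\ell,K\ell)\le K^{-x_4+o(1)},$$

and the upper and lower limits in $\ell$ of $\pi_1(\ell,K\ell)$ are both $K^{-x_1+o(1)}$.

**(I3) Crossings.** The field $\sigma$ satisfies the FKG inequality. The set $\Sigma$ crosses rectangles of any fixed aspect ratio with probability bounded away from zero.

### 2.3 Finite disorder and independent defects

For a constant $C_*>2$, to be fixed later, consider the region

$$v_1\ge C_*\max(1,q),\qquad v_2\le\min(1,q)/C_*. \tag{2.3}$$

We do not impose Eq. (2.2). Call an edge *wrong* if it is closed with coupling $J_1$ or open with coupling $J_2$.

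**Lemma 1.** *Under Eq. (2.3), one can couple $(\sigma,\omega)$ to a set $D$ of defect sites so that every wrong edge is owned by a defect. The set $D$ is independent of $\sigma$ and contains each site independently with probability $\varepsilon=2/C_*$.*

*Proof.* In finite volume, given all other edges, $e$ is open with probability $v_e/(v_e+1)$ or $v_e/(v_e+q)$. So it is wrong with conditional probability at most $1/C_*$. This bound survives partial conditioning and the infinite-volume limit.

Take independent uniform variables $U_e$, independent of $\sigma$. Reveal the edges in a fixed order, making $e$ wrong when $U_e$ is below its conditional probability of being wrong. The sites that own an edge with $U_e\le1/C_*$ are independent and have density at most $\varepsilon$. Add independent sites to reach the density $\varepsilon$. ∎

Set $\Sigma^+=\Sigma\cup D$ and $\Sigma^-=\Sigma\setminus D$. The sites of a path in $\Sigma^-$ are joined by their open edges. Conversely, the owners of the edges of an open path form a path in $\Sigma^+$. Up to displacements of one lattice spacing,

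$$\text{path in }\Sigma^-\ \Longrightarrow\ \text{open FK path}\ \Longrightarrow\ \text{path in }\Sigma^+. \tag{2.4}$$

Conditioning on $D$ shows that (I1) also holds for events that depend on $(\sigma,D)$.

## 3 The phase diagram at strong disorder

A path $\gamma'$ *$\rho$-shadows* a path $\gamma$ if it stays within distance $\rho$ of $\gamma$ and its endpoints are within $\rho$ of those of $\gamma$. Fix a tolerance $b>0$, and consider the paths in $B(L)$ whose endpoints are at least $2bL$ apart. We call $B(L)$ *frozen* if every such open FK path is $bL$-shadowed by a path in $\Sigma$, and every such path in $\Sigma$ is $bL$-shadowed by an open FK path. A frozen box has the macroscopic connections of the LRp point.

**Theorem 1.** *There are absolute constants $C_*$ and $\psi>0$ such that the following holds for every $q>0$ and all couplings satisfying Eq. (2.3).*

*(a) The thermal probability $\phi_\sigma(B(L)\text{ is not frozen})$ has mean at most $L^{-5/8+o(1)}$. With probability tending to one, it is at most $\exp(-L^\psi)$.*

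*(b) Almost surely there is no infinite FK cluster, and $M(L)=L^{187/96+o(1)}$.*

*(c) For every real $n>0$, $\ \mathbb E[G(x)^n]=|x|^{-5/48+o(1)}$.*

*(d) For every $\delta>0$, with probability tending to one as $|x|\to\infty$,*

$$|x|^{\psi}\le-\log G(x)\le|x|^{91/96+\delta}.$$

The proof occupies Sections 3.1 to 3.3.

### 3.1 Stability of the LRp point

Call a set $S$ of sites *$k$-admissible* if $(S\,\triangle\,\Sigma)\setminus D$ has at most $k$ elements. Such a set is arbitrary on the defects and on $k$ further *exceptional* sites. Let $\pi_1^k(m,R)$ be the probability that some $k$-admissible set crosses $A(m,R)$, and $\pi_4^k(m,R)$ the probability that some $k$-admissible set crosses it twice. Both events depend only on $(\sigma,D)$ in the annulus.

Let $m\le\rho$. For a site $y$, obtain $x\in m\mathbb Z^2$ by rounding its coordinates down, so that $|y-x|<m$. Call $y$ *$(k,m,\rho)$-safe* if no $k$-admissible set crosses $A_x(m,\rho)$ twice. For $L\ge m$, a union bound gives

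$$\mathbb P[\text{some site of }B(L)\text{ is not safe}]\le16\,(L/m)^2\,\pi_4^k(m,\rho). \tag{3.1}$$

**Lemma 2.** *Let $S$ be $k$-admissible. Let $S'$ equal $S$ outside a finite set $V$, and equal either $\Sigma$ or $\Sigma^-$ on $V$. Let $U$ be a set of sites and $u,v\in U$. Suppose that each $y\in V$ is $(k,m,\rho)$-safe and satisfies $B_y(2\rho)\subset U\setminus\{u,v\}$. Then $u$ and $v$ are connected in $S\cap U$ if and only if they are connected in $S'\cap U$.*

*Proof.* Change $S$ into $S'$ one site at a time. Every intermediate set is $k$-admissible. It suffices to show that if such a set $T$ has a path in $U$ from $u$ to $v$ through $y\in V$, it has another that avoids $y$.

The path crosses $A_x(m,\rho)\subset B_y(2\rho)$ before its first visit to $y$ and again after its last visit. Since $y$ is safe, the two crossings lie in one cluster of $T\cap A_x(m,\rho)$. Joining them inside this cluster bypasses $y$. ∎

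**Lemma 3.** *Let $\gamma$ be a path in a $k$-admissible set, with endpoints $u,v$ more than $6\rho$ apart. If all its sites are $(k,m,\rho)$-safe, then it is $3\rho$-shadowed by a path in $\Sigma^-$.*

*Proof.* The set $S=\Sigma^-\cup\gamma$ is $k$-admissible. Let $U$ be the $2\rho$-neighbourhood of $\gamma$, and let $V$ consist of the sites of $\gamma$ farther than $2\rho$ from both endpoints. By Lemma 2, $\Sigma^-\cup(\gamma\setminus V)$ connects $u$ to $v$ within $U$. Between its last visit to $B_u(2\rho)$ and its next visit to $B_v(2\rho)$, the connecting path lies in $\Sigma^-$. ∎

Lemma 2 also gives a recursion. Let $R\ge4\ell$ and $m\le\rho=\ell/4$, and take $U=A(\ell,R)$ and $V=A(2\ell,R/2)$. If all sites of $V$ are safe, replacing $S$ by $\Sigma$ on $V$ does not change which boundary sites of $U$ are connected. Hence, if $S$ crosses $U$ (twice), then $\Sigma$ crosses $V$ (twice). By Eq. (3.1),

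$$\pi_j^k(\ell,R)\le\pi_j(2\ell,R/2)+16\,(R/m)^2\,\pi_4^k(m,\ell/4),\qquad j=1,4. \tag{3.2}$$

**Proposition 4.** *There are $\varepsilon\in(0,1/4)$ and $\theta>0$ such that the following holds at any defect density up to $2\varepsilon$. For every $\delta>0$ there is $C_\delta$ such that, for $1\le m\le R$ and $k\le m^\theta$,*

$$\pi_j^k(m,R)\le C_\delta\,(m/R)^{x_j-\delta},\qquad j=1,4. \tag{3.3}$$

*Proof.* Put $\ell_h=K^h$. Since $x_4>5/2$, (I2) lets us choose $K$ and $h_0$ so that

$$C_0\,\pi_4(2\ell_h,\ell_{h+1}/8)\le\tfrac12K^{-5/2}\qquad\text{for }h\ge h_0. \tag{3.4}$$

Then choose an integer $N$ with $C_0K^{2N+2}\cdot NK^{-5(N-1)/2}\le\frac12K^{-5/2}$. This is possible because $5/2>2$.

Call the scale $h$ *$k$-good* if $C_0\,\pi_4^k(\ell_h,\ell_{h+1}/4)\le K^{-5/2}$. Apply Eq. (3.2) with $\ell=\ell_h$, $R=\ell_{h+1}/4$ and $m=\ell_{h-N}$. It shows that a scale $h\ge h_0+N$ is $k$-good as soon as

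$$\pi_4^k(\ell_{h-N},\ell_h/4)\le NK^{-5(N-1)/2}. \tag{3.5}$$

The annulus in Eq. (3.5) contains the $N$ separated annuli $A(\ell_g,\ell_{g+1}/4)$ with $h-N\le g<h$.

*Step 1: no exceptional sites.* Choose $\varepsilon$ so small that, at density $2\varepsilon$, the box $B(\ell_{h_0+N})$ contains a defect with probability at most $K^{-5/2}/(2C_0)$. By Eq. (3.4), the scales $h_0,\dots,h_0+N-1$ are then $0$-good. If the $N$ scales preceding $h$ are $0$-good, (I1) bounds the left side of Eq. (3.5) by $K^{-5N/2}$, so $h$ is $0$-good. By induction, all $h\ge h_0$ are $0$-good.

*Step 2: doubling the number of exceptional sites.* Suppose that all $h\ge h_1$ are $k$-good, where $h_1\ge h_0$, and let $h\ge h_1+N$. A $(2k+1)$-admissible set has more than $k$ exceptional sites in at most one of the $N$ annuli. If it crosses $A(\ell_{h-N},\ell_h/4)$ twice, then at least $N-1$ of these annuli are crossed twice by $k$-admissible sets. Summing over the omitted annulus and using (I1) gives Eq. (3.5) for $2k+1$. So all $h\ge h_1+N$ are $(2k+1)$-good.

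It follows that all $h\ge h_0+pN$ are $(2^p-1)$-good. Set $\theta=\log2/(4N\log K)$. For large $m$ and $k\le m^{2\theta}$, every scale with $\ell_h\ge m$ is then $k$-good. Multiply over scales using (I1), and absorb small $m$ into the constant. This gives

$$\pi_4^k(m,R)\le C\,(m/R)^{5/2}\qquad\text{for }k\le m^{2\theta}. \tag{3.6}$$

*Step 3: the exact exponents.* Apply Eq. (3.2) with $R/\ell$ fixed and $m=\lceil\sqrt\ell\,\rceil$. By Eq. (3.6), its last term is $O(\ell^{-1/4})$, uniformly in $k\le\ell^\theta$. Given $\delta$, (I2) therefore provides $K'$ such that

$$C_0\,\pi_j^k(\ell,K'\ell/4)\le K'^{\,-x_j+\delta}$$

for all large $\ell$ and all $k\le\ell^\theta$. Multiplying over scales gives Eq. (3.3). ∎

We now fix this $\varepsilon$, set $C_*=2/\varepsilon$, and take any $\psi\in(0,\theta/2)$.

The next lemma converts robustness against $k$ arbitrary changes into an exponentially small thermal probability. It is the inequality of Grimmett and Piza [14], applied at fixed $\sigma$. Subscripts denote the defect density.

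**Lemma 5.** *Let $\mathcal A$ be an event that depends on finitely many sites, is increasing in $D$, and holds when all these sites are defects. Let $H$ be the least number of sites that must be added to $D$ for $\mathcal A$ to hold. Then*

$$\mathbb P\big[\,\mathbb P_\varepsilon[\mathcal A\mid\sigma]>e^{-2\varepsilon k}\,\big]\le2\,\mathbb P_{2\varepsilon}[H\le k].$$

*Proof.* By Markov's inequality, it suffices to bound $\mathbb P_\varepsilon[\mathcal A\mid\sigma]$ when $\mathbb P_{2\varepsilon}[H>k\mid\sigma]\ge1/2$. Fix such a $\sigma$, and let $X$ count the defects among the relevant sites.

The variable $X+H$ is increasing in $D$, and $H$ vanishes on $\mathcal A$. The FKG inequality therefore gives $\mathrm{Cov}_p(X,1_{\mathcal A})\ge\mathbb E_p[H]\,\mathbb P_p[\mathcal A]$. Since $H$ is decreasing, for $p\le2\varepsilon$ we get

$$\frac{d}{dp}\log\mathbb P_p[\mathcal A]=\frac{\mathrm{Cov}_p(X,1_{\mathcal A})}{p(1-p)\,\mathbb P_p[\mathcal A]}\ge4\,\mathbb E_{2\varepsilon}[H]\ge2k.$$

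Integrate from $\varepsilon$ to $2\varepsilon$. ∎

### 3.2 Freezing and the fractal dimension

*Proof of (a).* Put $\rho=bL/4$. Let $\mathcal A_m$ be the event that some site of $B(L+1)$ is not $(0,m,\rho)$-safe. Open FK paths and paths in $\Sigma$ both give paths in the $0$-admissible set $\Sigma^+$. Outside $\mathcal A_m$, Lemma 3 shadows the long ones by paths in $\Sigma^-$. These lie in $\Sigma$ and are open by Eq. (2.4). So, for large $L$, the box is frozen outside $\mathcal A_m$.

With $m=1$, Eqs. (3.1) and (3.3) give $\mathbb P[\mathcal A_1]\le L^{2-x_4+o(1)}$, which is the first claim.

For the second, apply Lemma 5 to $\mathcal A_m$ with $m=\lceil\sqrt L\,\rceil$ and $k=\lfloor m^\theta\rfloor$. If $H\le k$, some site of $B(L+1)$ is not $(k,m,\rho)$-safe. This has probability at most $L^{1-x_4/2+o(1)}$, which tends to zero. ∎

**Lemma 6.** *In both $\Sigma^+$ and $\Sigma^-$, the origin is connected to distance $R$ with probability $R^{-5/96+o(1)}$, and to $x$ with probability $|x|^{-5/48+o(1)}$.*

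*Proof.* The upper bounds follow from Eq. (3.3) with $k=0$. For the two-point bound, apply (I1) to the annuli $A(1,|x|/4)$ and $A_x(1,|x|/4)$.

For the lower bounds, note that $\Sigma^-$ is increasing in $\sigma$ and decreasing in the independent set $D$. It therefore satisfies the FKG inequality. For fixed $K$ and $c>0$, all sites of $B(4K\ell)$ are $(0,1,c\ell)$-safe with probability tending to one. Lemma 3 then has two consequences.

- The set $\Sigma^-$ crosses $A(\ell,2K\ell)$ with probability at least $\pi_1(\ell/2,4K\ell)-o(1)$.
- It crosses rectangles of fixed aspect ratio with probability bounded below, by (I3) applied to longer and thinner rectangles. By FKG, it contains a circuit around $A(\ell,2\ell)$ with probability at least some $c_1>0$, for large $\ell$.

Given $\delta$, choose $K$ and $h_1$ so that the product of these two probabilities is at least $K^{-x_1-\delta}$ for all $\ell=K^h$ with $h\ge h_1$. Impose both events at all these scales up to $R$, and impose $B(2K^{h_1})\subset\Sigma^-$. The crossings and circuits join into an arm, which by FKG has probability at least $c_\delta R^{-x_1-\delta}$.

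Finally, arms of length $8|x|$ from $0$ and from $x$, together with a circuit around $A(2|x|,4|x|)$, connect $0$ to $x$. Use FKG once more. ∎

*Proof of (b).* Lemma 6 and Eq. (2.4) exclude infinite clusters. They also give

$$M(L)^2\le\sum_{u,v\in B(L)}\mathbb E\big[\phi_\sigma(u\leftrightarrow v)\big]\le L^{4-5/48+o(1)}.$$

Suppose that $\Sigma^-$ contains a circuit around $A(2L,4L)$. Then all sites of $B(L)$ with a $\Sigma^-$ arm of length $8L$ lie in one FK cluster. By FKG and Lemma 6, $M(L)\ge L^{2-5/96+o(1)}$. ∎

### 3.3 Average and typical spin correlations

Fix $\delta\in(0,1)$, and put $m=\lceil|x|^\delta\rceil$ and $k=\lfloor m^\theta\rfloor$. Let $\mathcal A$ be the event that $\Sigma^+$ crosses both $A(m,|x|/4)$ and $A_x(m,|x|/4)$. By Eq. (2.4), $G(x)\le\mathbb P_\varepsilon[\mathcal A\mid\sigma]$.

If $H\le k$, both annuli are crossed by $k$-admissible sets. By (I1), this has probability at most $C_0\,\pi_1^k(m,|x|/4)^2$. Proposition 4 and Lemma 5 therefore give

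$$\mathbb P\Big[G(x)>\exp\big(-\varepsilon|x|^{\delta\theta}\big)\Big]\le|x|^{-(1-\delta)\frac5{48}+o(1)}. \tag{3.7}$$

*Proof of (c).* Since $G\le1$ and $\delta$ is arbitrary, Eq. (3.7) gives the upper bound for every $n>0$. Lemma 6 gives $\mathbb E[G(x)]\ge|x|^{-5/48+o(1)}$. This proves the lower bound for $n\le1$, because $G^n\ge G$.

For $n>1$, choose $t\in(0,1)$ with $tn+(1-t)/2=1$. Hölder's inequality gives

$$\mathbb E[G]\le\mathbb E[G^n]^{t}\;\mathbb E[G^{1/2}]^{1-t}.$$

The lower bound for $n$ follows from the lower bound for $1$ and the upper bound for $1/2$. ∎

*Proof of (d).* The first inequality follows from Eq. (3.7) with $\delta=1/2$.

For the second, fix a shortest nearest-neighbour path $\Gamma$ from $0$ to $x$, and let $d_y=\min(|y|,|y-x|)$. Let $W$ be the set of $y\in\Gamma\setminus\Sigma^-$ whose cluster in the complement of $\Sigma^-$ reaches distance $d_y$ from $y$. By spin-flip symmetry, this complement has the law of $\Sigma^+$. Lemma 6 gives

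$$\mathbb E|W|\le|x|^{91/96+o(1)}.$$

The set $\Sigma^-\cup W$ contains $0$ and $x$, and we claim that it connects them. Otherwise, since its clusters are finite and $\mathbb T$ is a triangulation, a circuit in its complement would surround exactly one of the two points. This circuit meets $\Gamma$ at some $y$ and reaches distance $d_y$ from $y$. Thus $y\in W$, a contradiction.

Let $w=\lceil|x|^{91/96+\delta/2}\rceil$. By Markov's inequality, $\mathbb P[\,|W|\le w\mid\sigma]\ge1/2$ with probability tending to one. There are at most $(2|x|+2)^w$ possible sets $W$ of that size. So there is a set $W_0$, depending only on $\sigma$, such that opening its at most $2w$ edges connects $0$ to $x$ with thermal probability at least $\frac12(2|x|+2)^{-w}$.

Every edge is open with conditional probability at least $c_2=v_2/(v_2+\max(1,q))$. Therefore

$$G(x)\ge\tfrac12\Big(\frac{c_2^2}{2|x|+2}\Big)^{w},$$

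which proves the claim. ∎

The exact value $\eta_n=5/48\simeq0.104$ can be compared with $\eta_1=0.100$ and $\eta_2=0.101$, measured in [3] at $q=2$ and $r=100$.

### 3.4 Thermal behaviour: a critical phase

Define

$$J_+=\log\big(1+C_*\max(1,q)\big),\qquad J_-=\log\big(1+\min(1,q)/C_*\big),\qquad r_0(q)=J_+/J_-.$$

Changing the temperature multiplies both couplings by the same factor. At fixed $r>r_0(q)$, Eq. (2.3) is the interval

$$J_+\le J_1\le rJ_-. \tag{3.8}$$

The ratio of its extreme temperatures is $r/r_0(q)$. The point $(J_+,J_-)$ satisfies Eq. (2.2), and along that line $J_1$ increases and $J_2$ decreases with $r$. Hence the self-dual point lies in the interior of the interval.

Throughout the interval the magnetisation vanishes, by (b), and the susceptibility $\sum_x\mathbb E[G(x)]$ is infinite, by (c). The single-edge probabilities in the proof of Lemma 1 also allow comparison with Bernoulli percolation. This gives exponential decay when $J_1$ is small and an infinite cluster when $J_2$ is large.

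The model thus has at least two transitions, with a critical phase between them. For $r>r_0(q)$ the self-dual line is not a phase boundary. A small change of temperature leaves the macroscopic clusters unchanged, so the relation $\nu=2/a=8$ does not hold there.

### 3.5 The role of the higher cumulants

**Theorem 2.** *For every $a>0$ there is a translation-invariant field $\sigma_y=\pm1$, symmetric under $\sigma\to-\sigma$, with*

$$\mathbb E[\sigma_0\sigma_y]\sim c\,\|y\|_2^{-a},\qquad c>0,$$

*for which parts (b), (c) and (d) of Theorem 1 hold for every $q>0$, with a larger absolute constant $C_*$. The same is true for a field whose covariance vanishes for $|y|\ge30$.*

*Proof.* Appendix A.2 constructs $\sigma$ from a critical Ising field $\tau$ that lives on bricks of $200\times200$ sites. The bricks have the adjacency of $\mathbb T$. Each contains some distinguished sites, called centres, and an independent fraction $\lambda$ of all sites is overwritten.

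Call a brick defective if it contains an overwritten site or a defect from Lemma 1. Choose $\lambda$ and $C_*$ with $200^2(\lambda+2/C_*)\le\varepsilon$, and add independent defective bricks to reach the density $\varepsilon$. The defective bricks are independent of each other and of $\tau$. Together with $\tau$ they define sets $\hat\Sigma^\pm$ of bricks, to which Proposition 4 and Lemmas 5 and 6 apply.

Appendix A.2 proves the following substitute for Eq. (2.4).

(i) Along a path in $\hat\Sigma^-$, all centres lie in one FK cluster.

(ii) Every open FK path of diameter more than $50$ is followed, at bounded distance, by a path in $\hat\Sigma^+$.

Distances on the two lattices differ by a bounded factor. The proofs of (b), (c) and (d) therefore carry over with three changes.

1. To bound $G(x)$ from below, we also open all edges of the bricks containing $0$ and $x$. This costs a constant factor.
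2. In the proof of (d), $W$ is a set of bricks, and we open all edges owned by their sites. This changes only the constant $c_2$.
3. The overwritten sites are quenched, so Lemma 5 bounds the conditional mean of $G(x)$ given $\tau$ by $e^{-2\varepsilon k}$. Markov's inequality then gives $G(x)\le e^{-\varepsilon k}$ outside a further event of probability $e^{-\varepsilon k}$. Thus Eq. (3.7) holds with $\varepsilon/2$ in place of $\varepsilon$. ∎

The diagram of [3] assigns the Bernoulli value $\beta/\nu=5/48$ to $q=1$, $a>3/2$, and the pure Ising value $1/8$ to $q=2$, $a>2$. Theorem 2 gives $5/96$ at these same points, on the self-dual line and at finite $r$. The diagram therefore cannot hold for all distributions with zero mean and a given covariance decay. This does not conflict with the simulations of [3], which concern particular distributions.

## 4 Conclusions

For critical Ising disorder, we proved that the LRp point attracts the Potts model at large finite $r$, for every $q>0$. It governs a whole phase, in which all moments of the spin correlation share one exponent and the typical correlation is a stretched exponential. With a suitable distribution, the same phase occurs for every $a$.

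The proof of freezing used only translation invariance, mixing and $x_4>2$; any number between $2$ and $x_4$ can replace $5/2$. This gives a sufficient condition for the stability of an infinite disorder point that involves neither $q$ nor $a$.

Several questions remain open. Our constants $C_*$ and $\psi$ are not explicit, and the data of [3] suggest freezing for all $r>1$ on the self-dual line. We have not located the two boundaries of the critical phase, nor decided the case $a=1/2$ studied in [7]. For Gaussian disorder, the scaling relation $1/\nu=2-x_4$ with $\nu=2/a$ would give $x_4<2$ for every $a$. This argument is only heuristic, but it suggests that the stability of the Gaussian LRp point should be re-examined.

## A The two disorder distributions

### A.1 The critical Ising model

We use the following published results.

- The critical FK-Ising model and its dual cross rectangles of fixed aspect ratio with probability bounded below, uniformly in the size and the boundary conditions [15].
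- In a Jordan domain with $+$ boundary conditions, the leftmost spin loops converge to nested CLE$_3$, whose loops are simple. The same holds for the rightmost loops. A leftmost loop has a nearest-neighbour $+$ path on its left, and a rightmost loop has a nearest-neighbour $-$ path on its right. Moreover, for each $\delta>0$, with probability tending to one, every spin loop of diameter above $\delta$ coincides with a leftmost loop apart from pieces of diameter below $\delta$. This is [16, Theorem 6].
- The probability that no CLE$_3$ loop surrounds a disc of radius $s$ about a fixed interior point is $s^{5/96+o(1)}$ [17]. See also [18].
- Four nearest-neighbour spin paths of alternating signs cross $A(m,R)$ with probability $(m/R)^{21/8+o(1)}$ as $R/m\to\infty$. See [19] and [20, Theorems 1.1 and 1.3].

*Proof of (I3).* The FKG inequality is standard. An FK-Ising crossing receives the spin $+$ with probability $1/2$. ∎

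*Proof of (I1).* Let $Z(\zeta,\xi)$ be the partition function of the region between the layers $|y|=\ell$ and $|y|=2\ell$, with spins $\zeta$ and $\xi$ on these layers. By the FKG lattice condition,

$$\frac{Z(\zeta,\xi)\,Z(-,-)}{Z(\zeta,-)\,Z(-,\xi)}$$

is increasing in $\zeta$ and in $\xi$. It therefore lies between $1$ and $\big(Z(+,+)/Z(+,-)\big)^2$.

The ratio $Z(+,-)/Z(+,+)$ is the probability that the wired FK-Ising model does not cross the annulus, and this is bounded below by [15]. So $Z(\zeta,\xi)$ factorises up to a bounded factor. The law of the spins in $B(\ell)$ then depends on $\xi$ only up to a bounded factor, and the Markov property gives (I1). ∎

*Proof of (I2), one arm.* Impose $+$ boundary conditions on $B(K\ell)$. A nearest-neighbour $+$ path joins $B(\ell)$ to the boundary exactly when no leftmost loop surrounds $B(\ell)$. If both diagonal steps are allowed, the same holds with rightmost loops. The event for $\mathbb T$ lies between these two. By [16, 17], the upper and lower limits of its probability are $K^{-5/96+o(1)}$.

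Monotonicity in the boundary conditions gives the upper bound on $\pi_1(\ell,K\ell)$. The same estimate in $B(2K\ell)$, together with (I1), gives the lower bound. ∎

*Proof of (I2), four arms.* We must pass from $\mathbb T$ to nearest-neighbour paths. Let $s<t$ be fixed multiples of $\ell$, with $t>4s$. We first show that the following holds with probability tending to one.

(∗) For every interface of $\Sigma$ on $\mathbb T$ that crosses $A(s,t)$, and for each sign, there is a nearest-neighbour connected set of that sign in $A(s,t)$ which touches the interface and crosses $A(2s,t/2)$.

By spin-flip symmetry it suffices to treat the sign $+$. By (I1) we may impose $+$ boundary conditions on $B(2t)$. The interface is then an arc of a spin loop. By [16], it shares edges with one leftmost loop, with gaps of diameter $o(\ell)$.

The limiting loops are simple, so consecutive shared edges are joined by arcs of that leftmost loop of diameter $o(\ell)$. Keep the arcs along a part of the interface that crosses $A(3s/2,3t/4)$. The $+$ spins on their left form the required set. This proves (∗).

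Now suppose that $\Sigma$ crosses $A(\ell,K\ell)$ twice. Each of the two clusters is bordered by a crossing interface. By (∗), each contains a nearest-neighbour $+$ crossing of $A(2\ell,K\ell/2)$.

These two paths cut the smaller annulus into two sectors. They belong to different clusters, so each sector contains a crossing interface. By (∗) again, each sector contains a nearest-neighbour $-$ crossing of $A(4\ell,K\ell/4)$.

The two $-$ crossings are separated on both sides by pieces of the $+$ paths. So four alternating nearest-neighbour arms cross $A(4\ell,K\ell/4)$, and [19, 20] give the bound. ∎

### A.2 A distribution with any decay exponent

The construction hides an Ising field from the covariance while keeping its connections. The general observation that low-order correlations need not determine percolation appears in [21].

*Walls.* Divide $\mathbb Z^2$ into cells of $10\times10$ sites. In each cell choose a uniform row and a uniform column, all choices being independent. Call their intersection the *centre* of the cell. Extend each chosen row and column by $10$ sites at both ends, and call the union of these segments the *walls*.

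A site lies off the walls with probability $p_0=(9/10)^6>1/2$. Set $f_y=1$ on the walls. Off the walls, independently set $f_y=-1$ with probability $1/(2p_0)$ and $f_y=1$ otherwise. Then $\mathbb E[f_y]=0$, and $f_y$ and $f_{y'}$ are independent when $|y-y'|\ge30$.

*Bricks.* For $z\in\mathbb Z^2$, let

$$Q_z=(200z_1-100z_2,\;200z_2)+[0,200)^2.$$

Each brick is a union of cells. Two bricks share part of a side when their labels are adjacent on $\mathbb T$. Otherwise they are at distance at least $100$.

*The field.* Let $\tau$ be a critical Ising field, and let $g$ be a centred Gaussian field with covariance $(1+\|y\|_2^2)^{-a/2}$. Take $f$, $\tau$ and $g$ independent. Set $\sigma_y=f_y\tau_z$ for $y\in Q_z$. Then, independently with probability $\lambda$, overwrite each $\sigma_y$ by the sign of $g_y$. A uniform shift in $\{0,\dots,399\}^2$ makes the law translation invariant. In Section 3.5 we condition on this shift.

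The law is symmetric under $\sigma\to-\sigma$. For $|y|\ge30$, only pairs of overwritten sites contribute to the covariance:

$$\mathbb E[\sigma_0\sigma_y]=\frac{2\lambda^2}{\pi}\arcsin\big[(1+\|y\|_2^2)^{-a/2}\big].$$

This has the required decay when $\lambda>0$, and it vanishes when $\lambda=0$.

*Proof of (i).* The centres of two cells that share a side are joined by a wall path inside these two cells. In a brick of $\hat\Sigma^-$, every wall site lies in $\Sigma^-$. Eq. (2.4) gives the claim. ∎

*Proof of (ii).* Let $y$ be a site of the $\Sigma^+$ path associated with the open path. The eight cells around the cell of $y$ contain a wall circuit that surrounds $y$. The path is long enough to meet this circuit.

A wall site in $\Sigma^+$ is a defect, is overwritten, or lies in a brick with $\tau_z=1$. In each case its brick belongs to $\hat\Sigma^+$. So there is such a brick within distance $20$ of $y$. The bricks obtained for consecutive sites of the path are within distance $41$ of each other, hence equal or adjacent. ∎
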